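\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[round]{natbib}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Property}
\newtheorem{coro}{Corollary}
\newtheorem{Def}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\noindent\textbf{\LARGE Concave link functions for categorical data:\\[2mm] a dichotomy, a classification and a new\\[2mm] ordinal model}

\vspace*{0.8cm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\paragraph*{Abstract}
A regression model for a categorical response is specified by a link function, usually obtained by applying an inverse cdf to a ratio of probabilities. We determine which links are defined for every value of the linear predictor and have a likelihood that can be reliably maximized. We first prove a dichotomy for all links defined on the whole predictor space: either the log-likelihood is concave, or it can have exponentially many local maxima and its supremum is NP-hard to approximate. We then classify all the ratios of conditional probabilities that are always defined, and all the concave links built on them. Finally we consider cumulative models, whose category-specific slopes produce negative probabilities. A cumulative model with common slope extends to a concave, always defined model with unrestricted slopes if and only if its density is log-concave and has an exponential tail. This excludes the ordered probit model. In the logistic case it gives an explicit non-proportional odds model that is always defined, has a concave log-likelihood, and is invariant under the reversal of the categories and under no other nontrivial permutation.

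\section{Introduction}

Within the generalized linear models (GLMs) of \citet{nelder}, regression models for a categorical response differ mainly through their link function. The classical ones are the multinomial logit model for nominal data, and the cumulative \citep{mcc80}, adjacent \citep{masters} and sequential \citep{tutz} models for ordinal data. \citet{ptg} observed that each of these links applies an inverse cumulative distribution function (cdf) $F$ to a ratio $r$ of probabilities. They proposed to combine four ratios freely with any cdf and any design matrix $Z$. Further ratios have been built on trees \citep{ptg2} and on groups of categories \citep{wang}. Many links are thus available, but two basic requirements are understood only case by case. A link should return probabilities for every value of the linear predictor, and every local maximum of its likelihood should be global.

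The second requirement is met when the log-likelihood is concave. This is known for the canonical link, for binary models with $F$ and $1-F$ log-concave \citep{wedderburn}, and for cumulative models with a log-concave density \citep{pratt,burridge}. It is also known for trees of canonical or of binary models \citep{ptg2} and for latent polyhedral models with log-concave errors \citep{shra}. In the converse direction, \citet{shrb} showed that the multinomial logit is the only concave model of the reference family when the scores of all the categories are free. These results do not say what happens when concavity fails, or which other ratios might be concave.

The first requirement fails for cumulative models as soon as slopes depend on the category, because the thresholds then cross \citep{walker}. The usual remedies restrict the parameter space \citep{wang} or model the logarithms of the gaps between thresholds \citep{greene}. \citet{ptg} concluded that each ordinal family lacks something: a latent variable for adjacent models, a definition on the whole space for cumulative models, and reversibility for sequential models.

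After the preliminaries of section~\ref{s:links}, we show in section~\ref{s:dich} that concavity is also necessary for the second requirement. Any departure from it yields datasets with exponentially many local maxima and makes maximum likelihood NP-hard (Theorem~\ref{t:dich}). Section~\ref{s:ratios} considers every ratio made of conditional probabilities, with possibly different cdfs. We classify the ratios that are always defined (Theorem~\ref{t:defined}) and, among the corresponding links, those that are concave (Theorem~\ref{t:concave}).

Section~\ref{s:completion} goes beyond ratios. We characterize the cumulative models that can be extended to an always defined concave model (Theorem~\ref{t:completion}), and show that the extension can be made reversible when $F$ is symmetric (Theorem~\ref{t:reversible}). Section~\ref{s:appl} applies these results to the usual cdfs and writes out the extension of the proportional odds model.

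\section{Links and log-likelihood for categorical data}\label{s:links}

Let $\Omega=\{1,\dots,J\}$ with $J\ge2$, and let $\M$ be the set of probability vectors $\pi$ on $\Omega$ with positive entries. We write $\pi_A=\sum_{j\in A}\pi_j$ and $\gamma_j=\pi_1+\dots+\pi_j$. A \emph{link} is a $C^1$ diffeomorphism $g$ from $\M$ onto an open set $\cS\subseteq\R^{J-1}$. Its inverse is denoted by $\eta\mapsto\pi(\eta)$. Every cdf $F$ is assumed to have a continuous positive density $f$ on $\R$.

\begin{Def}
A link is \emph{always defined} if $\cS=\R^{J-1}$. It is \emph{concave} if $\cS$ is convex and each $\ln\pi_j$ is concave on $\cS$.
\end{Def}

A design is given by a subspace $V$ of $\R^{J-1}$ such that $\cS+V=\cS$. The linear predictor is
\[
\eta(x)=\alpha+\sum_i x_i\delta_i,\qquad \alpha\in\cS,\quad \delta_i\in V,
\]
where the $x_i$ are real explanatory variables. The \emph{complete} design is $V=\R^{J-1}$ and the \emph{proportional} design is $V=\R\one$, with $\one=(1,\dots,1)^t$. The log-likelihood $l$ of a dataset is the sum of $\ln\pi_y(\eta(x))$ over its observations $(x,y)$. For a concave link it is concave in the parameters.

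Two models are \emph{equivalent} if they contain the same regression functions $x\mapsto\pi$. A model is \emph{invariant} under a permutation of $\Omega$ if relabelling the categories gives an equivalent model.

\subsection{Three facts of convex analysis}

\begin{itemize}
\item[(F1)] Log-concavity and log-convexity pass to positive pointwise limits. A sum of log-convex functions is log-convex.
\item[(F2)] Let $H$ be a finite concave function on $\R^d$. The limit of $H(\eta+\lambda v)/\lambda$ as $\lambda\to+\infty$ does not depend on $\eta$. If $H$ is bounded below on a half-line of direction $v$, it is nondecreasing along every line of direction $v$. In particular, if it is bounded below on a line, it is constant along all parallel lines \citep[section~8]{rock}.
\item[(F3)] If $H(\eta,\tau)\ge0$ is log-concave on $\R^d\times\R$, then $\int H(\eta,\tau)\,d\tau$ is log-concave in $\eta$ \citep{prekopa}. In particular, if $f$ is log-concave, then so are $F$, $1-F$, and $F(z')-F(z)$ on $\{z<z'\}$.
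\end{itemize}

\subsection{Concavity imposes the structure of a GLM}

Nothing is gained by allowing more than $J-1$ predictors, or a response function that is not injective.

\begin{prop}\label{p:rigid}
Let $\pi:\R^d\to\M$ be any map such that each $\ln\pi_j$ is concave. There is a subspace $E$ of codimension $k\le J-1$ such that $\pi(\eta)=\pi(\eta')$ if and only if $\eta-\eta'\in E$. If $k=J-1$, then $\pi$ is onto $\M$.
\end{prop}

\begin{proof}
Let $E$ be the subspace of directions along which $\pi$ is constant, and suppose $\pi(\eta)=\pi(\eta')$. On the segment $[\eta,\eta']$ we have $\pi_j\ge\pi_j(\eta)$ for every $j$, hence equality, since the sum is one. A concave function of one variable that is constant on an interval is maximal there. So $\pi_j\le\pi_j(\eta)$ on the whole line through $\eta$ and $\eta'$, and again equality holds. By (F2), $\eta-\eta'\in E$.

The induced map on $\R^d/E$ is continuous and injective, so $k\le J-1$ by invariance of domain. It is also proper. Otherwise one of the closed convex sets $\{\min_j\pi_j\ge\varepsilon\}$ would contain a half-line whose direction is not in $E$. By (F2) all the $\pi_j$ would be nondecreasing, hence constant, in that direction. If $k=J-1$, the image is therefore open and closed in $\M$.
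\end{proof}

\citet{mcc80} stressed that cumulative models are preserved when adjacent categories are merged. Concavity cannot be preserved in this way beyond one dimension.

\begin{coro}\label{c:merge}
If moreover $\gamma_j$ and $1-\gamma_j$ are log-concave for every $j<J$, then $k\le1$.
\end{coro}

\begin{proof}
By Property~\ref{p:rigid} with two categories, each nonconstant $\gamma_j$ is a function of one linear form, and takes all values in $]0,1[$. If two of these forms were linearly independent, the corresponding $\gamma_i$ and $\gamma_j$ would not be ordered.
\end{proof}

\section{Maximum likelihood with a non-concave link}\label{s:dich}

Exponentially many local optima are known for single neurons with a bounded loss \citep{auer}, and NP-hardness is known for regression with general concave penalties \citep{chen}. The following result requires only that concavity fail somewhere, by any amount.

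\begin{theo}\label{t:dich}
Let $g$ be a link and $V$ a design. Suppose that, for some category $j$ and some $\alpha_0\in\cS$, the function $\phi(b)=\ln\pi_j(\alpha_0+b)$ is not concave on $V$.
\begin{itemize}
\item[(i)] There is an integer $h$ such that, for every $n\ge1$, some dataset with $h+n$ explanatory variables has a log-likelihood with at least $2^n-1$ separated local maxima that are not global.
\item[(ii)] There are $\varepsilon>0$ and a finite set $X\subset\mathbb{Q}\cap[-1,1]$ such that the following problem is NP-hard: given a dataset of size $N$ whose explanatory variables take values in $X$, compute $\sup l/N$ to within $\varepsilon$.
\end{itemize}
\end{theo}

Here ``separated'' means that the maxima lie in disjoint compact sets, on whose boundaries the log-likelihood is smaller. We first describe a class of functions that log-likelihoods can imitate, and then find in this class a function with exactly two maximizers.

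\subsection{Functions imitated by log-likelihoods}

Let $K(\eta,\eta')=\sum_k\pi_k(\eta)\ln\{\pi_k(\eta)/\pi_k(\eta')\}$. Since $g$ is a diffeomorphism, there is a Euclidean norm on $\R^{J-1}$ such that
\begin{equation}\label{e:kl}
K(\alpha_0,\alpha_0+w)=\|w\|^2+o(\|w\|^2)\qquad(w\to0).
\end{equation}
For fixed $\eta$, Pinsker's inequality shows that $K(\eta,\eta')\to0$ implies $\eta'\to\eta$.

\begin{Def}
A \emph{template} is a function of $b=(b_1,\dots,b_n)\in V^n$ of the form
\[
\Gamma(b)=\sum_{t\in T}\phi(u_t+c_t\cdot b)-\sum_{t\in T'}\kappa_t\|u_t+c_t\cdot b\|^2 .
\]
Here $T$ and $T'$ are disjoint finite sets, $u_t\in V$, $\kappa_t>0$, $c_t\in\{-1,0,1\}^n$ and $c_t\cdot b=\sum_i c_{t,i}b_i$. We require that for each $i$ some $t\in T'$ has $c_t\cdot b=\pm b_i$. The vectors $u_t$ are the \emph{shifts} of $\Gamma$.
\end{Def}

Since $\phi\le0$, a template tends to $-\infty$ at infinity and attains its maximum.

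We temporarily allow observations with positive real weights. Let $u^1,\dots,u^h$ be the distinct shifts of $\Gamma$. We use $h+n$ explanatory variables, with slopes $v^1,\dots,v^h,b_1,\dots,b_n$, and put
\[
\zeta=(\alpha,v^1,\dots,v^h),\qquad \zeta_0=(\alpha_0,u^1,\dots,u^h).
\]

\begin{prop}\label{p:imitate}
For each integer $\nu\ge1$ there is a weighted dataset, with explanatory variables in $\{0,\pm1,\pm1/\nu\}$, whose log-likelihood is a constant plus a function $\Lambda_\nu(\zeta,b)$ with the following properties. For every $b$, $\Lambda_\nu(\zeta_0,b)\to\Gamma(b)$. For every closed subset $C$ of the parameter space,
\[
\limsup_{\nu\to\infty}\ \sup_C\Lambda_\nu\ \le\ \sup\{\Gamma(b):(\zeta_0,b)\in C\}.
\]
\end{prop}

\begin{proof}
Write $v_t=v^i$ when $u_t=u^i$. The predictors $\alpha$, $\alpha+v^i$ and $\alpha+v_t+c_t\cdot b$ are obtained with explanatory variables in $\{0,\pm1\}$. Dividing these variables by $\nu$ gives $\alpha+(v_t+c_t\cdot b)/\nu$. Moreover, $J$ observations at the same $x$, one in each category $k$ with weight $w\pi_k(\eta^*)$, contribute $-wK(\eta^*,\eta(x))$ plus a constant. We can therefore obtain
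\begin{align*}
\Lambda_\nu(\zeta,b)={}&\sum_{t\in T}\ln\pi_j(\alpha+v_t+c_t\cdot b)
-\nu^2\sum_{t\in T'}\kappa_tK\Big(\alpha_0,\ \alpha+\frac{v_t+c_t\cdot b}{\nu}\Big)\\
&-\nu^4K(\alpha_0,\alpha)-\nu^4\sum_{i=1}^hK(\alpha_0+u^i,\alpha+v^i).
\end{align*}
The first assertion follows from \eqref{e:kl}.

For the second, consider points of $C$, indexed by a subsequence of $\nu$, at which $\Lambda_\nu$ is bounded below. All the terms are nonpositive, so each is bounded. The second line gives $\alpha=\alpha_0+O(\nu^{-2})$ and $v^i\to u^i$. A term of $T'$ with $c_t\cdot b=\pm b_i$ then shows, by \eqref{e:kl}, that $b_i$ is bounded. Along a further subsequence the points converge to some $(\zeta_0,b)\in C$, and the first line converges to $\Gamma(b)$.
\end{proof}

The weights can then be removed. All the terms of a log-likelihood are negative. Multiplying each weight by a factor in $[1-\rho,1+\rho]$ therefore multiplies the log-likelihood, at each point, by a factor in the same interval. Hence finitely many strict inequalities between suprema of the log-likelihood and constants survive the passage to nearby rational weights. Clearing denominators gives an ordinary dataset.

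\subsection{A template with two maximizers}

\begin{prop}\label{p:wells}
There are a template $G$ on $V$ and a vector $u\ne0$ such that the maximizers of $G$ are exactly $u$ and $-u$.
\end{prop}

\begin{proof}
As $\phi$ is continuous and not concave, $\phi(w_0+w)+\phi(w_0-w)>2\phi(w_0)$ for some $w_0,w\in V$. The template
\[
G_\kappa(b)=\phi(w_0+b)+\phi(w_0-b)-\kappa\|b\|^2
\]
is even, and $0$ is not a maximizer when $\kappa>0$ is small. The function $\kappa\mapsto\max G_\kappa$ is convex, so it is differentiable at some such $\kappa$. For each maximizer $b$ of $G_\kappa$, the affine function $\kappa'\mapsto G_{\kappa'}(b)$ supports this convex function at $\kappa$. Thus $-\|b\|^2$ equals its derivative, and all the maximizers have the same positive norm.

So there are even templates whose set $W$ of maximizers lies on a sphere of radius $R>0$ centred at $0$. Choose one, $G$, for which the span of $W$ has minimal dimension. Suppose that $W$ contains two linearly independent vectors $w_1,w_2$, and put $\bar w=(w_1+w_2)/2\neq0$. The even template $G(\bar w+b)+G(\bar w-b)$ has as set of maximizers
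\[
W'=\{b:\bar w+b\in W,\ \bar w-b\in W\},
\]
since this set contains $(w_1-w_2)/2$. Every $b\in W'$ lies in the span of $W$, is orthogonal to $\bar w$, and satisfies $\|b\|^2=R^2-\|\bar w\|^2>0$. This contradicts minimality. Hence $W$ spans a line, and $W=\{u,-u\}$.
\end{proof}

\subsection{Proof of the dichotomy}

\begin{proof}[Proof of Theorem~\ref{t:dich}(i)]
Let $D_\pm$ be the closed balls of $V$ with centres $\pm u$ and radius $\|u\|/2$. For small $\kappa>0$, the template $H(b)=G(b)-\kappa\|b-u\|^2$ satisfies
\[
\max_{\partial D_\pm}H<\max_{D_\pm}H,\qquad \max_{D_-}H<H(u).
\]
Apply Property~\ref{p:imitate} to $\Gamma(b)=\sum_{i=1}^nH(b_i)$, whose number $h$ of distinct shifts does not depend on $n$. Let $D_0$ be a compact ball around $\zeta_0$, and put $C_\xi=D_0\times\prod_iD_{\xi_i}$ for $\xi\in\{+,-\}^n$. For large $\nu$ we have $\max_{\partial C_\xi}\Lambda_\nu<\max_{C_\xi}\Lambda_\nu$ for every $\xi$. We also have $\max_{C_\xi}\Lambda_\nu<\Lambda_\nu(\zeta_0,u,\dots,u)$ unless all the signs are positive. These inequalities persist when the weights are removed.
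\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:dich}(ii)]
We use the following result of \citet{hastad}. For formulas in conjunctive normal form with exactly three variables per clause, it is NP-hard to distinguish satisfiable formulas from those in which every assignment violates at least one tenth of the clauses.

Consider the template
\[
\Gamma(b_1,\dots,b_5)=\sum_{i=1}^5G(b_i)-\|b_1+b_2+b_3-b_4-b_5-u\|^2 .
\]
Its maximizers are the points of $\{u,-u\}^5$ at which the last term vanishes. A triple $(b_1,b_2,b_3)\in\{u,-u\}^3$ extends to a maximizer if and only if it is not $(-u,-u,-u)$. Hence the closed set
\[
D=\{b:\langle b_i,u\rangle\le0\text{ for }i=1,2,3\}
\]
contains no maximizer, and $\sup_D\Gamma<\max\Gamma$. By Property~\ref{p:imitate} and removal of the weights, there are a fixed dataset $\mathcal D$ with log-likelihood $l_0$, and constants $l^*$ and $c>0$, such that:
\begin{itemize}
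\item $l_0<l^*+c/40$ everywhere;
\item $l_0(\zeta_0,b)>l^*-c/40$ for every maximizer $b$ of $\Gamma$;
\item $l_0(\zeta,b)<l^*-c$ whenever $b\in D$.
\end{itemize}

Given a formula with $M$ clauses, introduce one explanatory variable for each Boolean variable, and take one copy of $\mathcal D$ for each clause. All the copies share $\zeta$. In each copy, $b_4$ and $b_5$ are the slopes of two new explanatory variables, while $b_1,b_2,b_3$ are the slopes of the variables of the clause. A negated literal is represented by changing the sign of its explanatory variable. The dataset has size $N=M|\mathcal D|$ and is built in polynomial time.

If the formula is satisfiable, give the slope $u$ to true variables and $-u$ to false ones. Choosing $\zeta=\zeta_0$ and suitable $b_4,b_5$ in each copy yields $\sup l/M>l^*-c/40$.

Conversely, any parameter defines an assignment, in which a variable is true when its slope $\delta$ satisfies $\langle\delta,u\rangle>0$. The copy of a violated clause then has $b\in D$. If every assignment violates at least one tenth of the clauses, we obtain
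\[
\sup l/M\le\tfrac9{10}(l^*+c/40)+\tfrac1{10}(l^*-c)<l^*-3c/40 .
\]
The result follows with $\varepsilon=c/(50|\mathcal D|)$.
\end{proof}

The reduction uses the link only through one fixed dataset and one fixed threshold, so no computability assumption on $g$ is needed.

\begin{coro}\label{c:dich}
With the complete design, an always defined link either is concave or satisfies (i) and (ii). For $J\ge3$, the (cumulative, $F$, proportional) model has a concave log-likelihood if $f$ is log-concave, and satisfies (i) and (ii) otherwise.
\end{coro}

\begin{proof}
The first statement is immediate. In the cumulative model $\gamma_j=F(\eta_j)$, and concavity follows from (F3) when $f$ is log-concave. Conversely, suppose that Theorem~\ref{t:dich} does not apply. Then $t\mapsto\{F(t+\Delta)-F(t)\}/\Delta$ is log-concave for every $\Delta>0$. Letting $\Delta\to0$ shows that $f$ is log-concave.
\end{proof}

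\section{Classification of the links built on ratios}\label{s:ratios}

A \emph{ratio} is a list of $J-1$ \emph{comparisons} $(A_k,B_k)$, whose \emph{sides} $A_k$ and $B_k$ are disjoint nonempty subsets of $\Omega$. It defines the conditional probabilities
\[
r_k(\pi)=\frac{\pi_{A_k}}{\pi_{A_k}+\pi_{B_k}},\qquad k=1,\dots,J-1 .
\]
The reference and adjacent ratios compare $\{k\}$ with $\{J\}$ and with $\{k+1\}$ respectively. The sequential and cumulative ratios compare $\{k+1,\dots,J\}$ with $\{k\}$ and with $\{1,\dots,k\}$ respectively. Given cdfs $F_1,\dots,F_{J-1}$, the equations $r_k(\pi)=F_k(\eta_k)$ read
\[
\pi_{A_k}/\pi_{B_k}=\omega_k(\eta_k),\qquad\omega_k=F_k/(1-F_k).
\]

\subsection{Ratios that are always defined}

A ratio is \emph{always defined} if $r$ is a bijection from $\M$ onto $]0,1[^{J-1}$. \citet{wang} express this condition through the positivity of the solution of a linear system, for all values of $r$. It has a combinatorial form, which resembles the recursion of \citet{klee} for sign-solvable systems.

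\begin{theo}\label{t:defined}
A ratio is always defined if and only if its comparisons can be numbered so that the following process succeeds. Let $\mathcal P_0$ be the partition of $\Omega$ into singletons. For $k=1,\dots,J-1$, the sides $A_k$ and $B_k$ are contained in two different blocks of $\mathcal P_{k-1}$, and $\mathcal P_k$ is obtained by merging these two blocks. In this case $r$ is a diffeomorphism.
\end{theo}

\begin{proof}
Suppose that the process succeeds. Let step $k$ merge the blocks $L\supseteq A_k$ and $R\supseteq B_k$, and let $q$ and $q'$ be the conditional distributions given $L$ and given $R$. Then
\begin{equation}\label{e:merge}
\frac{\pi_L}{\pi_R}=\frac{r_k}{1-r_k}\,\frac{q'_{B_k}}{q_{A_k}} .
\end{equation}
By induction, $(r_1,\dots,r_k)\in\,]0,1[^k$ is a system of smooth coordinates for the conditional distributions within the blocks of $\mathcal P_k$. The case $k=J-1$ gives sufficiency.

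Conversely, let $r$ be a bijection. It is a homeomorphism by invariance of domain. Suppose that $k<J-1$ steps have been performed. For a block $C$ of $\mathcal P_k$, let $\pi^\varepsilon$ be proportional to $\varepsilon$ on $C$ and to $1$ elsewhere. As $\varepsilon\to0$, $\pi^\varepsilon$ leaves every compact subset of $\M$, so some $r_i(\pi^\varepsilon)$ tends to $0$ or $1$. This requires that exactly one side of comparison $i$ be contained in $C$. This comparison has not yet been used, since a used comparison has both sides in the same block.

There are $J-k$ blocks and only $J-k-1$ unused comparisons. So two blocks are associated with the same comparison, which has one side in each of them. It can be used at step $k+1$.
\end{proof}

\subsection{Concave links}

As in \citet{ptg2}, a \emph{partition tree} has root $\Omega$ and the singletons as leaves. The children of each non-terminal vertex partition it into at least two subsets.

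\begin{Def}
A ratio is \emph{partitioned} if there is a partition tree with two properties. The two sides of every comparison are siblings. At each non-terminal vertex, the comparisons between its children are the edges of a spanning tree of these children.
\end{Def}

The reference, adjacent and sequential ratios are partitioned. For $J=4$, the ratio with comparisons $(\{1\},\{2\})$, $(\{2\},\{3\})$, $(\{1,3\},\{4\})$ is always defined but not partitioned.

When $A$ and $B$ are the two sides of comparison $k$, in either order, let $\omega_{B,A}$ denote $\pi_B/\pi_A$ as a function of $\eta_k$. It equals $\omega_k$ or $1/\omega_k$, and it takes every positive value.

\begin{theo}\label{t:concave}
The link defined by an always defined ratio and by cdfs $F_1,\dots,F_{J-1}$ is concave if and only if the ratio is partitioned and every side $A$ satisfies the following conditions, where $B^1,\dots,B^n$ are the sets with which $A$ is compared.
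\begin{itemize}
\item[(C1)] The function $1+\sum_{i=1}^n\omega_{B^i,A}$ is log-convex on $\R^n$.
\item[(C2)] If $n\ge2$, each $\omega_{B^i,A}$ is log-concave.
\end{itemize}
\end{theo}

\begin{proof}
\emph{Step 1: one level.} Suppose that all the sides are singletons, so that the comparisons are the edges of a tree on $\Omega$. We write $u\sim v$ for neighbours.

Assume that the link is concave and fix $v$. On each edge not containing $v$, let the odds of the farther end against the nearer end tend to $0$. Then, for $u\sim v$,
\[
\pi_v\to\frac1{1+\sum_{w\sim v}\omega_{w,v}},\qquad
\pi_u\to\frac{\omega_{u,v}}{1+\sum_{w\sim v}\omega_{w,v}} .
\]
The first limit gives (C1), by (F1). If $v$ has another neighbour $w$, fix $\omega_{w,v}=c$, multiply the second limit by $c$, and let $c\to\infty$. This gives (C2).

Conversely, assume (C1) and (C2). For $J=2$, condition (C1) is concavity. For $J\ge3$, call a vertex \emph{inner} if it has at least two neighbours. On an edge between inner vertices, both the odds and its inverse are log-concave, so the log-odds is affine. Hence $\lambda_{w,v}=\ln(\pi_w/\pi_v)$ is affine in $\eta$ for all inner $v$ and $w$. For an inner vertex $v$,
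\[
\frac1{\pi_v}=\sum_{w\text{ inner}}e^{\lambda_{w,v}}\Big(1+\sum_{u\sim w,\ u\text{ not inner}}\omega_{u,w}\Big).
\]
Each bracket is log-convex, being a limit of the function in (C1). So $\pi_v$ is log-concave by (F1). A vertex $u$ that is not inner has an inner neighbour $v$, and $\pi_u=\omega_{u,v}\pi_v$ is log-concave by (C2).

\emph{Step 2: partitioned ratios.} For such a ratio, $\pi_j$ is the product of the conditional probabilities of child given parent along the path from the root to $\{j\}$. At each vertex these probabilities form a link of the type considered in Step~1. Different vertices involve disjoint sets of predictors. The link is therefore concave if and only if each of these links is concave, that is, if and only if (C1) and (C2) hold.

\emph{Step 3: a concave link is partitioned.} We use induction on $J$, the cases $J\le2$ being trivial. Let $(A,B)$ be the last comparison in Theorem~\ref{t:defined}, with $A\subseteq L$, $B\subseteq R$ and $L\cup R=\Omega$. The other comparisons form always defined ratios on $L$ and on $R$. These determine the conditional distributions $q$ and $q'$, from disjoint sets of predictors. Fix $\pi_A/\pi_B=c$. By \eqref{e:merge}, for $i\in L$ and $j\in R$,
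\[
\pi_i=q_i\,\frac{cq'_B}{q_A+cq'_B},\qquad \pi_j=q'_j\,\frac{q_A}{q_A+cq'_B}.
\]
Fix also the predictors of $R$. Take the limits of $\pi_i$ and $c\pi_j$ as $c\to\infty$, and of $\pi_i/c$ as $c\to0$. They show that
\begin{equation}\label{e:three}
q_i,\qquad q_A,\qquad q_i/q_A\qquad\text{are log-concave for all }i\in L .
\end{equation}
By induction the ratio on $L$ is partitioned. We claim that $A$ is either $L$ or a child of $L$ in its partition tree. We may assume $|L|\ge2$.

Suppose first that $A$ meets a child $C$ of $L$ without containing it. Take $i\in L\setminus C$ and vary only the predictors of the comparisons inside $C$. Then $q_i$ is constant, so $-\ln q_A$ is concave by \eqref{e:three}. Being nonnegative, it is constant by (F2). But the conditional probability of $A$ given $C$ takes all values in $]0,1[$, while the other contributions to $q_A$ are fixed. This is a contradiction, so $A$ is a union of children of $L$.

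Suppose now that $A$ contains two children. Take an edge on the path joining them in the spanning tree. Removing this edge splits $L$ into two parts $L_1$ and $L_2$, both meeting $A$, and
\[
q_A=q_{L_1}a_1+(1-q_{L_1})a_2 ,
\]
where $a_1,a_2>0$ are the conditional probabilities of $A$ given $L_1$ and given $L_2$. When only the predictor of this edge varies, $a_1$ and $a_2$ are fixed and $q_{L_1}$ runs through $]0,1[$. The concave function $\ln q_A$ is then bounded below, hence constant, so $a_1=a_2$. This holds at all values of the predictors. Since $a_1$ and $a_2$ depend on disjoint sets of predictors, both are constant. As the conditional distributions on $L_1$ and $L_2$ are arbitrary, $A$ contains $L_1$ and $L_2$. The claim is proved, and the same holds for $B$ in $R$.

We now define the children of $\Omega$. On the side of $L$, take $L$ itself if $A=L$, and the children of $L$ otherwise. Do the same on the side of $R$. The comparison $(A,B)$ joins the two corresponding trees into a spanning tree. Hence the ratio is partitioned.
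\end{proof}

\begin{coro}\label{c:families}
Let $J\ge3$, let all the comparisons use the same cdf $F$, and put $\omega=F/(1-F)$. Logistic cdfs are understood up to location and scale.
\begin{itemize}
\item[(a)] The sequential link is concave if and only if $F$ and $1-F$ are log-concave.
\item[(b)] The adjacent link is concave if and only if $F$ is logistic.
\item[(c)] The reference link is concave if and only if $\omega$ is log-concave and $1+(J-1)\omega$ is log-convex.
\item[(d)] If $F$ is logistic, an always defined ratio gives a concave link if and only if it is partitioned. If $F$ is symmetric and not logistic, it does so if and only if it is partitioned by a binary tree and $F$ is log-concave.
\end{itemize}
\end{coro}

\begin{proof}
In (a) the partition tree is binary, so only (C1) with $n=1$ applies. In (b), condition (C2) for $A=\{2\}$ makes both $\omega$ and $1/\omega$ log-concave, so $\ln\omega$ is affine. An affine $\ln\omega$ always satisfies (C1) and (C2), which also gives the first part of (d).

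In (c), condition (C2) says that $\omega$ is log-concave, and this implies (C1) for the sides $\{k\}$ with $k<J$. For $A=\{J\}$, the function $1+\sum_k\omega(\eta_k)$ is the average of the functions $1+(J-1)\omega(\eta_k)$, and it equals $1+(J-1)\omega$ on the diagonal.

Finally, if $F$ is symmetric, $\ln\omega$ is odd about the centre of symmetry. It is then concave or convex only if it is affine. For a non-logistic $F$, condition (C2) therefore forbids any vertex with three or more children.
\end{proof}

Part (c) should be compared with the uniqueness theorem of \citet{shrb}. Fixing the score of the reference category leaves room for non-logistic cdfs, such as the one with $\omega(z)=(\varepsilon^2+e^{2z})^{1/2}-\varepsilon$ and $\varepsilon=1/(J-1)$. By (F1), only the logistic cdf works for every $J$.

\section{Completion of cumulative models}\label{s:completion}

In this section $J\ge3$. \citet{laara} showed that, for the Gumbel min cdf, the cumulative and sequential models with proportional design are equivalent. This particular cumulative model is therefore a linear submodel of an always defined concave model. We determine all the cdfs for which such an embedding exists, among all links.

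\begin{Def}
A \emph{completion} of the cumulative model with cdf $F$ is an always defined link $g$ such that the ($g$, proportional) model is equivalent to the (cumulative, $F$, proportional) model.
\end{Def}

Any other line of slopes could replace $\R\one$, after a linear change of coordinates. We describe a link by its \emph{thresholds} $\theta_j(\eta)=F^{-1}(\gamma_j(\eta))$. If $\theta$ is a diffeomorphism from $\R^{J-1}$ onto $\{\theta_1<\dots<\theta_{J-1}\}$ such that
\begin{equation}\label{e:equiv}
\theta(\eta+t\one)=\theta(\eta)+t\one\qquad(t\in\R),
\end{equation}
then it defines a completion. When $f$ is log-concave, the tail rates
\[
a_\pm=\lim_{z\to\pm\infty}\frac{-\ln f(z)}{|z|}
\]
exist in $]0,\infty]$. A tail is \emph{exponential} if its rate is finite.

\begin{theo}\label{t:completion}
The cumulative model with cdf $F$ has a concave completion if and only if $f$ is log-concave and at least one of its tails is exponential.
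\end{theo}

\subsection{Necessity}

\begin{proof}[Proof of necessity]
Let $g$ be a concave completion. Equivalence gives $\theta(\eta+t\one)=\theta(\eta)+c(\eta)t\one$ for some function $c$. This function is continuous, and it does not vanish because $\theta$ is injective. Replacing $g$ by $-g$ if necessary, we may assume $c>0$. For each real $y$, the set
\[
\{(\eta,t):\pi_1(\eta+t\one)\ge F(y)\}
\]
is convex. It is the epigraph of $(y-\theta_1)/c$, which is therefore a convex function. Dividing by $|y|$ and letting $y\to\pm\infty$ shows that $1/c$ is both convex and concave. A positive affine function is constant, so after rescaling $g$ we have \eqref{e:equiv}.

The thresholds take all ordered values. Hence $t\mapsto F(t+\Delta)-F(t)$ is log-concave for every $\Delta>0$, and $f$ is log-concave.

Suppose $a_-=\infty$. We show that $\theta_2$ is concave. By \eqref{e:equiv} and continuity, it suffices to prove that $\theta_2(\eta)=\theta_2(\eta')=0$ implies $\theta_2(\eta'')\ge0$ at the midpoint $\eta''$. Assume instead that $\theta_2(\eta'')=-\Delta<0$. Choose $\varepsilon\in\,]0,\Delta[$ smaller than the gap $\theta_2-\theta_1$ at $\eta$ and at $\eta'$. For $t$ sufficiently negative, $f$ is increasing on $]-\infty,t]$, so
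\[
\min\{\pi_2(\eta+t\one),\pi_2(\eta'+t\one)\}\ge\varepsilon f(t-\varepsilon),\qquad
\pi_2(\eta''+t\one)\le C f(t-\Delta),
\]
where $C$ is the gap at $\eta''$. Since the slope of $\ln f$ tends to $+\infty$ at $-\infty$, the quotient $f(t-\Delta)/f(t-\varepsilon)$ tends to $0$. This contradicts the log-concavity of $\pi_2$.

In the same way, $a_+=\infty$ implies that $\theta_1$ is convex. If both rates were infinite, $\theta_2-\theta_1$ would be concave and positive on $\R^{J-1}$, hence constant by (F2). But it takes every positive value.
\end{proof}

\subsection{Sufficiency}

The thresholds are built one after the other, by steps of three types.

\begin{prop}\label{p:steps}
Let $\psi=\ln f$ be concave, and let $\theta$ be a real function of $\eta$.
\begin{itemize}
\item[(a)] \emph{Upward step.} Suppose that $\psi(z)-z$ is nonincreasing and that $\theta$ is convex. Define $\theta'$ by $e^{\theta'}=e^\theta+e^{\eta_j}$. Then $\theta'$ is convex and $F(\theta')-F(\theta)$ is log-concave.
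\item[(b)] \emph{Downward step.} Suppose that $\psi(z)+z$ is nondecreasing and that $\theta$ is concave. Define $\theta'$ by $e^{-\theta'}=e^{-\theta}+e^{-\eta_j}$. Then $\theta'$ is concave and $F(\theta)-F(\theta')$ is log-concave.
\item[(c)] \emph{Central step.} Suppose that both conditions on $\psi$ hold, and put $d(s)=\ln(1+e^s)$. Then $F(t+d(s)/2)-F(t-d(s)/2)$ is log-concave in $(t,s)\in\R^2$.
\end{itemize}
\end{prop}

\begin{proof}
(a) The function $z(\eta,\tau)=\ln(e^{\theta(\eta)}+e^{\eta_j+\tau})$ is convex by (F1), and $\theta'=z(\cdot,0)$. Using $z$ as a change of variable,
\[
F(\theta')-F(\theta)=\int_{-\infty}^0\exp\{\psi(z)-z+\eta_j+\tau\}\,d\tau .
\]
A concave nonincreasing function of a convex function is concave. The integrand is thus log-concave in $(\eta,\tau)$, and (F3) applies. Part (b) follows by reflection.

(c) The functions
\[
P=\ln(1+e^{\tau+d(s)/2}),\qquad Q=\ln(e^\tau+e^{d(s)/2})
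\]
are convex in $(s,\tau)$. As $\tau$ runs through $\R$, the variable $z=t+P-Q$ increases from $t-d/2$ to $t+d/2$, with
\[
\frac{\partial z}{\partial\tau}=\frac{e^\tau(e^d-1)}{e^Pe^Q}=e^{s+\tau-P-Q}.
\]
The probability in question is therefore
\[
\int_\R\exp\{\psi(t+P-Q)-P-Q+s+\tau\}\,d\tau .
\]
The function $\psi(t+P-Q)-P-Q$ is concave in $(t,P,Q)$. By the two conditions on $\psi$, it is nonincreasing in $P$ and in $Q$. Hence the integrand is log-concave in $(t,s,\tau)$, and (F3) applies.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem~\ref{t:completion}]
After reflection and rescaling, we may assume $a_-=1$. All the slopes of $\psi$ are then at most $1$. Put
\begin{equation}\label{e:up}
\theta_j=\ln\sum_{k\le j}e^{\eta_k},\qquad j=1,\dots,J-1 .
\end{equation}
This map satisfies \eqref{e:equiv}. Its inverse is given by $\eta_1=\theta_1$ and $\eta_j=\ln(e^{\theta_j}-e^{\theta_{j-1}})$, so it defines a completion. The probabilities $\pi_2,\dots,\pi_{J-1}$ are log-concave by Property~\ref{p:steps}(a). So is $\pi_1=F(\eta_1)$. So is $\pi_J=1-F(\theta_{J-1})$, because $\ln(1-F)$ is concave and decreasing and $\theta_{J-1}$ is convex.
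\end{proof}

The map \eqref{e:up} is the reparametrization behind the equivalence of \citet{laara}. In the logistic case, \citet{hunter} used it for the baseline of the proportional odds model to obtain a concave log-likelihood. Similar sums of exponentials occur in transformation models with time-dependent covariates \citep{zeng}. Theorem~\ref{t:completion} shows that this map, or its reflection, gives a concave completion whenever any link does.

\subsection{Reversible completions}

\citet{mcc78} asked that a model for ordinal data be invariant under the reversal of the categories, but not under other permutations. The link \eqref{e:up} favours one end of the scale, so we start from the middle instead.

Let $f$ be symmetric and log-concave with exponential tails, normalized so that $f(-z)=f(z)$ and $a_\pm=1$. Put $m=\lfloor J/2\rfloor$, $m'=J-m$ and $t=(\eta_m+\eta_{m'})/2$. If $J$ is even, set $\theta_m=\eta_m$. If $J$ is odd, put $s=\eta_{m+1}-\eta_m$ and set
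\[
\theta_m=t-\tfrac12\ln(1+e^s),\qquad\theta_{m+1}=t+\tfrac12\ln(1+e^s).
\]
In both cases, continue with
\begin{equation}\label{e:centre}
e^{\theta_j}=e^{\theta_{j-1}}+e^{\eta_j}\quad(j>m'),\qquad
e^{-\theta_j}=e^{-\theta_{j+1}}+e^{-\eta_j}\quad(j<m).
\end{equation}

\begin{theo}\label{t:reversible}
These thresholds define a concave completion. With the complete design, the model is invariant under the reverse permutation and under no other nontrivial permutation.
\end{theo}

\begin{proof}
Each step can be smoothly inverted, so $\theta$ is a diffeomorphism onto the ordered thresholds. It satisfies \eqref{e:equiv}. The threshold $\theta_{m'}$ is convex and $\theta_m$ is concave. Property~\ref{p:steps} then shows that $\pi_2,\dots,\pi_{J-1}$ are log-concave, that $\theta_{J-1}$ is convex and that $\theta_1$ is concave. Hence $\pi_1$ and $\pi_J$ are log-concave too.

The linear map that replaces each $\eta_j$ by $-\eta_{J-j}$ replaces each $\theta_j$ by $-\theta_{J-j}$. It therefore exchanges $\pi_j$ and $\pi_{J+1-j}$, which proves invariance under reversal. The other permutations are excluded in the appendix.
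\end{proof}

\section{Applications}\label{s:appl}

\subsection{The usual cdfs}

Table~\ref{tab} follows from Corollaries~\ref{c:dich} and~\ref{c:families} and from Theorem~\ref{t:completion}. The Student cdfs are not log-concave, and the other five densities are log-concave. Of these five, only the normal density has no exponential tail.

Only the Gumbel entries of the reference column need a computation. For the Gumbel min cdf, $\ln\omega(z)=\ln\{\exp(e^z)-1\}$ grows faster than linearly, so it is not concave. For the Gumbel max cdf, $\omega=1/(e^y-1)$ with $y=e^{-z}$. This is log-concave in $z$, because $e^y-1$ is a sum of log-convex functions of $z$. When $J=3$, we have $1+2\omega=\coth(y/2)$, whose logarithmic derivative $y/\sinh y$ increases with $z$. When $J\ge4$,
\[
\frac{d^2}{dz^2}\ln\{1+(J-1)\omega\}=\Big(\frac1{J-1}-\frac12\Big)y+O(y^2),
\]
which is negative for large $z$.

\begin{table}[h]
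\caption{Concavity for $J\ge3$. In the first four columns, each ``no'' entails conclusions (i) and (ii) of Theorem~\ref{t:dich}.}\label{tab}
\centering\small
\begin{tabular}{|l|c|c|c|c|c|}
\hline
 & reference, & adjacent, & sequential, & cumulative, & concave\\
$F$ & complete & complete & complete & proportional & completion\\
\hline
logistic & yes & yes & yes & yes & yes\\
normal & no & no & yes & yes & no\\
Laplace & no & no & yes & yes & yes\\
Gumbel min & no & no & yes & yes & yes\\
Gumbel max & only if $J=3$ & no & yes & yes & yes\\
Student & no & no & no & no & no\\
\hline
\end{tabular}
\end{table}

Among the ten non-logistic reference classifiers proposed by \citet{ptg}, only the Gumbel max classifier with three classes has a concave log-likelihood. For the ordered probit model, no parametrization of the gaps between thresholds gives a concave completion.

\subsection{A non-proportional odds model}

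Let $F$ be logistic and let $o_j=P(Y\le j\mid x)/P(Y>j\mid x)$. For four categories, Theorem~\ref{t:reversible} gives the model
\[
-\ln\Big(\frac1{o_1}-\frac1{o_2}\Big)=\eta_1,\qquad \ln o_2=\eta_2,\qquad \ln(o_3-o_2)=\eta_3,
\]
where each $\eta_j$ has its own intercept and its own slopes. Its probabilities are
\begin{align*}
\pi_1&=\frac1{1+e^{-\eta_1}+e^{-\eta_2}},&
\pi_2&=\frac{e^{-\eta_1}}{(1+e^{-\eta_2})(1+e^{-\eta_1}+e^{-\eta_2})},\\
\pi_3&=\frac{e^{\eta_3}}{(1+e^{\eta_2})(1+e^{\eta_2}+e^{\eta_3})},&
\pi_4&=\frac1{1+e^{\eta_2}+e^{\eta_3}} .
\end{align*}
They are positive, sum to one and are log-concave on $\R^3$.

For any $J$, equal slopes give exactly the proportional odds model. By \eqref{e:equiv}, a variable with a common slope keeps its usual meaning even when other variables have category-specific slopes. It shifts the latent logistic variable, and its coefficient is the log odds ratio at every cut point. Proportionality, for one variable or for all of them, is thus a linear hypothesis. The models under the hypothesis and under the alternative are both fitted by unconstrained concave maximization.

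\section{Concluding remarks}

The logistic cdf has a special status once computation is taken into account. It is the only cdf for which adjacent models are concave, and the only symmetric one for which reference models are concave. Other cdfs may improve the fit, but outside the cases listed in Corollary~\ref{c:families} a local maximum need not be global. Theorem~\ref{t:dich} is a worst-case statement and does not say how often this happens with real data.

For ordinal data, one need not choose between a latent variable, reversibility and a definition on the whole space. The completion of Theorem~\ref{t:reversible} has all three, together with a concave log-likelihood. In exchange, its category-specific slopes act on increments of the cumulative odds, and its form is not preserved when adjacent categories are merged. By Corollary~\ref{c:merge}, no concave model with unrestricted slopes can remain concave under all such mergers.

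Two cases are not settled here. Ratios that are not always defined are not classified. Reference and adjacent models with the proportional design are not covered when the link is concave along $\one$ without being concave.

\appendix
\section*{Details on the invariance of the reversible completion}

We finish the proof of Theorem~\ref{t:reversible}. Suppose that the complete model is invariant under a permutation $\sigma$. Define a bijection $T$ of $\R^{J-1}$ by $\pi_j(T\eta)=\pi_{\sigma(j)}(\eta)$ for all $j$. Invariance says that $T$ is affine on every line, so $T$ is affine. Let $T_0$ be its linear part, and put
\[
\rho_j(\eta)=-\lim_{\lambda\to\infty}\lambda^{-1}\ln\pi_j(\lambda\eta).
\]
By (F2), $\rho_{\sigma(j)}=\rho_j\circ T_0$.

\subsection*{Computation of the limits}

The thresholds at $\lambda\eta$ are $O(\lambda)$, and $\ln f(z)=-|z|+o(|z|)$. So $\rho_j$ is the same as for the logistic cdf. For that cdf,
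\[
\pi_J=\frac1{1+e^{\theta_{J-1}}},\qquad
\pi_j=\frac{e^{\eta_j}}{(1+e^{\theta_{j-1}})(1+e^{\theta_j})}\quad(m'<j<J),
\]
and, when $J$ is odd,
\[
\pi_{m+1}=\frac{e^s}{(1+e^{-\theta_m})(1+e^{\theta_{m+1}})}.
\]
Regard $t$ and the $\eta_k$ as linear forms. For $m'\le j<J$, let $\Delta_j$ be the convex hull of $0,t,\eta_{m'},\dots,\eta_j$. It is a simplex of dimension $j-m+1\ge1$. By \eqref{e:centre}, the limit of $\lambda^{-1}\ln(1+e^{\theta_j(\lambda\eta)})$ is its support function.

Each $\rho_j$ is therefore the support function of a polytope $\Pi_j$. Up to translation,
\[
\Pi_J=\Delta_{J-1},\qquad \Pi_j=\Delta_{j-1}+\Delta_j\quad(m'<j<J).
\]
When $J$ is odd, $\Pi_{m+1}$ is a translate of the sum of the triangles with vertices $0,t,t+s/2$ and $0,-t,-t+s/2$. The remaining polytopes are obtained by reversal. The transpose of $T_0$ maps $\Pi_j$ onto $\Pi_{\sigma(j)}$.

\subsection*{Identification of the categories}

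If a simplex is a Minkowski sum of convex bodies, each summand is a point or is homothetic to the simplex \citep[section~3.2]{schneider}. In each of the sums above, the two summands have positive dimension and are not homothetic. Hence $\Pi_1$ and $\Pi_J$ are the only simplices, and $\sigma$ preserves $\{1,J\}$. After composition with the reversal, we may assume that $\sigma$ fixes $1$ and $J$.

Let $E_j$ be the linear space parallel to the affine hull of $\Pi_j$. We have $E_J=\operatorname{span}(\eta_m,\dots,\eta_{J-1})$, and $E_j=\operatorname{span}(\eta_m,\dots,\eta_j)$ for $m<j<J$. For $2\le j\le m$, the space $E_j$ contains $\eta_{j-1}$, so it is not contained in $E_J$. It follows that $\sigma$ permutes $m+1,\dots,J-1$. It fixes each of them, because the corresponding spaces have different dimensions. By symmetry it also fixes $2,\dots,m'$, and so $\sigma$ is the identity. \qed

\end{document}
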